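\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HL}{\mathrm{HL}}
\newcommand{\SDHL}{\mathrm{SDHL}}
\newcommand{\DHL}{\mathrm{DHL}}
\newcommand{\forces}{\Vdash}
\newcommand{\re}{{\restriction}}
\newcommand{\Lauchli}{L\"auchli}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sk}{Sk}

\title[Halpern-L\"auchli and the Mahlo Hierarchy]{The Halpern-L\"auchli Theorem and the Mahlo Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E55}

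\begin{document}

\begin{abstract}
We show that the number of trees in the Halpern-\Lauchli\ Theorem at an inaccessible cardinal measures the Mahlo degree of that cardinal. In a cofinality-preserving extension of $L$ satisfying GCH, the theorem for $d$ trees and fewer than $\kappa$ colors holds at an inaccessible $\kappa$ if and only if $\kappa$ is $(2^{d-1}-1)$-Mahlo. No smaller degree in $L$ suffices in any cardinal-preserving extension satisfying GCH. When $2^\nu=\nu^{+m}$ at inaccessible $\nu$, the exact degree becomes $\lceil (2^d-2)/2^m\rceil$. In particular, the dimensions form a strict hierarchy. We also show that GCH together with the Halpern-\Lauchli\ Theorem in all finite dimensions at an inaccessible cardinal is equiconsistent with an $\omega$-Mahlo cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Halpern and \Lauchli\ \cite{HL66} proved that every finite coloring of the level product of $d$ finitely branching trees of height $\omega$ without terminal nodes is constant on a somewhere dense matrix. Their theorem holds in ZFC for every finite $d$. Harrington later gave a proof using Cohen forcing and the Erd\H{o}s-Rado Theorem (see \cite{TF95}), and his argument has been the main route to trees of uncountable height.

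Shelah \cite{Shelah91} took this route to obtain a partition theorem on ${}^{<\kappa}2$ for cardinals $\kappa$ which are measurable after many Cohen subsets of $\kappa$ are added. D\v{z}amonja, Larson and Mitchell \cite{DLM09} applied it to the $\kappa$-rationals. Dobrinen and Hathaway \cite{DH17} introduced the statement $\HL(d,\sigma,\kappa)$, for $d$ trees of height $\kappa$ and $\sigma$ colors, and proved it for all $\sigma<\kappa$ when $\kappa$ is measurable after adding $\lambda$ Cohen subsets, where $\lambda\to(\kappa)^d_\kappa$. Zhang \cite{Zhang19} obtained a tail cone version from similar hypotheses. Models in which the theorem holds at an inaccessible cardinal that is not weakly compact appear in \cite{Zhang19} and \cite{DH20}. Dobrinen and Shelah \cite{DS22} proved the theorem for one binary tree at every inaccessible cardinal, and showed that in $L$ it fails for two trees at inaccessible cardinals which are not weakly compact.

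Dobrinen and Hathaway asked at which cardinals the theorem can hold and what its consistency strength is \cite[Questions 1.1 and 1.2]{DH17}. In \cite[Section 7]{DH20} they also asked whether it is compatible with GCH. We show that at inaccessible cardinals the answers depend on the number of trees and on the continuum function, through the quantity
\[
h(d,m)=\left\lceil\frac{2^d-2}{2^m}\right\rceil .
\]
Our main result, Theorem \ref{thm.main}, concerns the extension of $L$ obtained by adding $\nu^{+m}$ Cohen subsets to each inaccessible $\nu$. \emph{In this model, an inaccessible cardinal $\kappa$ satisfies $\HL(d,\sigma,\kappa)$ for all $\sigma<\kappa$ if and only if $\kappa$ is $h(d,m)$-Mahlo.} For $m=1$ the model satisfies GCH, and the degrees needed for $1,2,3,4,5,\dots$ trees are $0,1,3,7,15,\dots$.

The lower bound uses only cardinal arithmetic and square sequences, and an exponential lower bound survives without the squares. We deduce that GCH together with the theorem in all dimensions at an inaccessible cardinal is equiconsistent with an $\omega$-Mahlo cardinal. We also deduce, from one Mahlo cardinal, that the theorem for $d$ trees does not imply the theorem for $d+1$ trees.

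Two earlier calibrations by dimension are close to ours. Schmerl \cite{Schmerl74} characterized the $n$-Mahlo cardinals by partition relations whose exponent grows linearly with $n$ (see also \cite{HKS87}). Lambie-Hanson and Zucker \cite{LHZ22} related the dimension in Polish space strengthenings of the countable Halpern-\Lauchli\ Theorem to the size of the continuum.

Section \ref{sec.def} reduces $\HL$ to a statement about the binary tree. In Section \ref{sec.ind} we use $\HL$ to produce indiscernible nodes which cannot define the level at which they begin to differ. Each set of coordinates then determines a cardinal above that level. Section \ref{sec.lower} shows that many of these $2^d$ cardinals are distinct, and that distinct ones have distinct Mahlo degrees in $L$ as long as these degrees are finite. Section \ref{sec.forcing} describes the forcing. In Section \ref{sec.approx} we replace arbitrary colorings by continuous approximations, one coordinate at a time. Each step past the first $m$ uses the induction hypothesis twice, and this accounts for the doubling. The two bounds meet in Section \ref{sec.main}, and Section \ref{sec.open} lists some remaining questions.

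\section{Basic Definitions}\label{sec.def}

Inaccessible always means strongly inaccessible. We write $|t|$ for the length of a sequence $t$, and $s\sqsubseteq t$ if $t$ extends $s$. The following notions are from \cite{DH17,DH20}.

A \emph{regular $\kappa$-tree} is a subtree $T$ of ${}^{<\kappa}\kappa$ in which each level $T(\alpha)$ has size less than $\kappa$, each maximal branch has length $\kappa$, and each node has two incomparable extensions. A regular $\kappa$-tree $T'\subseteq T$ is a \emph{strong subtree} with splitting levels $A$, where $A$ is cofinal in $\kappa$, if nodes of $T'$ with length in $A$ keep all their immediate successors from $T$ and the other nodes keep exactly one.

\begin{definition}
Let $1\le d<\omega$ and $0<\sigma<\kappa$. The statement $\HL(d,\sigma,\kappa)$ says that for all regular $\kappa$-trees $T_0,\dots,T_{d-1}$ and every
\[
c:\bigcup_{\alpha<\kappa}\prod_{k<d}T_k(\alpha)\to\sigma
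\]
there are strong subtrees $T'_k\subseteq T_k$ with the same splitting levels $A$ such that $c$ is constant on $\bigcup_{\alpha\in A}\prod_{k<d}T'_k(\alpha)$.

The statement $\SDHL(d,\sigma,\kappa)$ asks instead for $\alpha<\beta<\kappa$, nodes $t_k\in T_k(\alpha)$, and sets $X_k\subseteq T_k(\beta)$ such that each immediate successor of $t_k$ has an extension in $X_k$ and $c$ is constant on $\prod_{k<d}X_k$.
\end{definition}

For inaccessible $\kappa$, the two statements are equivalent (\cite{DH17}, see also \cite[Section 2]{DH20}).

From now on, a \emph{tuple of length $\eta$} is a finite sequence $\vec u$ of members of ${}^\eta2$, and we write $|\vec u|=\eta$. Tuples are ordered coordinatewise by $\sqsubseteq$. For $\eta\ge|\vec t\,|$, let $[\vec t\,]_\eta$ be the set of tuples of length $\eta$ extending $\vec t$.

An \emph{extension map from $\eta$ to $\gamma$}, where $\eta\le\gamma$, is a finite sequence $e$ of functions $e_k:{}^\eta2\to{}^\gamma2$ with $u\sqsubseteq e_k(u)$ for all $u$. It acts on tuples by $e\vec u=\langle e_k(u_k)\rangle_k$. Extension maps may be composed. They may also be composed transfinitely, by taking unions of nodes at limit stages.

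\begin{definition}
$\DHL(d,\sigma,\kappa)$ says that for every coloring $c$ of the $d$-tuples of length less than $\kappa$ into $\sigma$ colors, there are a tuple $\vec t$ and a color $j$ such that
\begin{itemize}
\item[$(*)$] for each $\eta\in[|\vec t\,|,\kappa)$ there is an extension map $e$ from $\eta$ to some $\gamma<\kappa$ with $c(e\vec u)=j$ for all $\vec u\in[\vec t\,]_\eta$.
\end{itemize}
\end{definition}

We may require $\vec t$ to extend a given tuple $\vec s$, by applying $\DHL$ to the coloring $\vec u\mapsto c(\langle s_k{}^\frown u_k\rangle_k)$. If $c$ is a counterexample to $\DHL$, we let $\eta_c(\vec t,j)$ denote the least $\eta$ at which $(*)$ fails. It then fails at every larger $\eta$. The next fact is the binary form of the equivalence with the dense set version in \cite{DH17,Zhang19}.

\begin{fact}\label{fact.dhl}
For inaccessible $\kappa$, $\HL(d,\sigma,\kappa)$ is equivalent to $\DHL(d,\sigma,\kappa)$.
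\end{fact}

\begin{proof}
Let $c$ be a counterexample to $\DHL$. Choose a continuous increasing sequence $\langle\eta_\alpha:\alpha<\kappa\rangle$ with $\eta_0=0$ and $\eta_{\alpha+1}\ge\eta_c(\vec t,j)$ whenever $|\vec t\,|=\eta_\alpha$ and $j<\sigma$. The tree $\bigcup_\alpha{}^{\eta_\alpha}2$ is isomorphic to a regular $\kappa$-tree, and $c$ refutes $\SDHL$ for $d$ copies of it.

Conversely, assume $\DHL$, and let trees $T_k$ and a coloring $c$ be given. If $\langle\eta_\alpha\rangle$ is continuous, starts at $0$, and grows fast enough, then there are order-preserving maps $\pi_k$ sending ${}^{\eta_\alpha}2$ to $T_k(\alpha)$ which send the extensions of $u\in{}^{\eta_\alpha}2$ of length $\eta_{\alpha+1}$ onto the immediate successors of $\pi_k(u)$. At limit levels, $\pi_k$ is defined by taking unions. For $\eta_\alpha\le|\vec u|<\eta_{\alpha+1}$, color $\vec u$ by $c(\langle\pi_k(u_k\re\eta_\alpha)\rangle_k)$. Take $\vec t$ and $j$ as in $(*)$, lengthen $\vec t$ to some length $\eta_\alpha$, and apply $(*)$ at $\eta_{\alpha+1}$. Projecting by the $\pi_k$ gives a witness to $\SDHL$.
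\end{proof}

For a set or class $S$ of inaccessible cardinals, let $S^{(0)}=S$ and
\[
S^{(n+1)}=\{\beta\in S^{(n)}:S^{(n)}\cap\beta\text{ is stationary in }\beta\}.
\]
When $S$ consists of all inaccessible cardinals, the members of $S^{(n)}$ are called \emph{$n$-Mahlo}. So $0$-Mahlo means inaccessible and $1$-Mahlo means Mahlo. A cardinal is \emph{$\omega$-Mahlo} if it is $n$-Mahlo for all $n<\omega$. Induction on $n$ gives the following.

\begin{fact}\label{fact.der}
We have $(S^{(k)})^{(n)}=S^{(k+n)}$, and whether $\beta\in S^{(n)}$ depends only on $S\cap(\beta+1)$. If $D$ is a club in $\rho$ and $\beta\in S^{(n)}\cap\rho$ is a limit point of $D$, then $\beta\in(S\cap D)^{(n)}$.
\end{fact}

A \emph{$\square_\mu$-sequence} assigns to each limit $\beta<\mu^+$ a club $C_\beta\subseteq\beta$ of order type at most $\mu$, so that $C_\beta\cap\alpha=C_\alpha$ whenever $\alpha<\beta$ is a limit point of $C_\beta$. By Jensen \cite{Jensen72}, such sequences exist in $L$ for all infinite cardinals $\mu$. Hence they exist in all cardinal-preserving extensions of $L$.

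\section{Indiscernibles and Supports}\label{sec.ind}

Throughout this section and the next, $\kappa$ is inaccessible, $d\ge2$, and
\begin{equation}\label{eq.hyp}
\HL(d,\omega_1,\kappa)\quad\text{or}\quad\HL(d+1,2,\kappa)\quad\text{holds.}
\end{equation}
Fix any club $C\subseteq\kappa$ consisting of uncountable strong limit cardinals. Let $\mathfrak A=(V_\kappa,\in,<^*,C)$, where $<^*$ well-orders $V_\kappa$. For a tuple $\vec x$, let $\Sk(\vec x)$ be the set of elements definable in $\mathfrak A$ from $\vec x$. It is a countable elementary submodel of $\mathfrak A$.

The next lemma is the only place where (\ref{eq.hyp}) is used. The idea of spending a coordinate to get down to two colors also occurs in \cite{LHZ22}.

\begin{lemma}\label{lem.ind}
There are consecutive members $\lambda<\lambda'$ of $C$, an ordinal $\gamma\in[\lambda',\kappa)$, and nodes $x^k_n\in{}^\gamma2$ for $k<d$ and $n<\omega$, such that the following hold. For $a\in{}^d\omega$, write $\vec x_a=\langle x^k_{a_k}:k<d\rangle$.
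\begin{enumerate}
\item[(a)] For each $k$, the nodes $x^k_n\re\lambda'$ are pairwise distinct.
\item[(b)] The type of $(\vec x_a,\vec x_b)$ in $\mathfrak A$ over $\lambda+1$ depends only on which of $<$, $=$, $>$ holds between $a_k$ and $b_k$, for each $k<d$.
\item[(c)] $\lambda\notin\Sk(\vec x_a)$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $\lambda$, $\gamma$ and sets $X_k\subseteq{}^\gamma2$ of size $\lambda'$ such that the members of each $X_k$ have distinct restrictions to $\lambda'$, and $\lambda\notin\Sk(\vec x)$ for all $\vec x\in\prod_{k<d}X_k$.

Suppose $\HL(d,\omega_1,\kappa)$ holds. Color $\vec x$ by the countable ordinal $\Sk(\vec x)\cap\omega_1$, and take $\vec t$ and $j$ satisfying $(*)$. Pick $\lambda\in C$ above $|\vec t\,|$. Let $e$, from $\lambda'$ to $\gamma$, be given by $(*)$. Choose $s_k\sqsupseteq t_k$ of length $\lambda+\lambda$ so that $j$ is the least $\xi$ with $s_0(\lambda+\xi)=1$. Let $X_k$ be the image under $e_k$ of a set of $\lambda'$ many extensions of $s_k$ of length $\lambda'$. If $\vec x\in\prod_kX_k$ and $\lambda\in\Sk(\vec x)$, then $j\in\Sk(\vec x)\cap\omega_1=j$, which is absurd.

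Suppose instead that $\HL(d+1,2,\kappa)$ holds. Call $\beta\in C\cap\Sk(\vec x)$ a \emph{marker} of the $(d+1)$-tuple $(\vec x,w)$ if $\beta+\beta\le|w|$ and $x_0(\beta+\xi)=w(\xi)$ for all $\xi<\beta$. Color $(\vec x,w)$ by $w(\beta)$ if it has a largest marker $\beta$, and by $0$ otherwise. Obtain $\vec t$, $j$, $\lambda$ and $e$ as before. Choose $s_k\sqsupseteq t_k$ of length $\lambda+\lambda$, for $k\le d$, with $s_d(\lambda)=1-j$ and $s_0(\lambda+\xi)=s_d(\xi)$ for all $\xi<\lambda$. Define $X_k$ for $k\le d$ as before. Assume that $\lambda\in\Sk(\vec x)$ for some $\vec x\in\prod_{k<d}X_k$. Each of the countably many $\beta\in C\cap\Sk(\vec x)$ above $\lambda$ is a marker of $(\vec x,w)$ for at most one $w\in X_d$. So for some $w\in X_d$ the largest marker is $\lambda$. Then $(\vec x,w)$ has color $1-j$, a contradiction.

In either case, enumerate $X_k$ injectively as $\langle y^k_\alpha:\alpha<\lambda'\rangle$. Color each increasing sequence $\alpha_0<\dots<\alpha_{2d-1}$ by the type of $\langle y^k_{\alpha_p}:k<d,\ p<2d\rangle$ over $\lambda+1$. There are at most $2^\lambda$ colors, and $\beth_{2d}(\lambda)^+<\lambda'$. The Erd\H{o}s-Rado Theorem gives an uncountable homogeneous set $H$. Let $x^k_n=y^k_\alpha$, where $\alpha$ is the $(\omega\cdot k+n)$-th member of $H$.
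\end{proof}

Fix these objects. A \emph{term} is a function on ${}^d\omega$ of the form $\tau(a)=F(\vec x_a)$, where $F$ is definable in $\mathfrak A$ without parameters. By (b), a first order statement about terms and ordinals at most $\lambda$ holds at every $a$ or at none. We may therefore write ``$\tau<\tau'$'' or ``$\tau$ is inaccessible'' without naming $a$. In particular, the ordinal-valued terms are well-ordered.

The \emph{support} of $\tau$, denoted $\supp(\tau)$, is the set of $k<d$ such that $\tau(a)\ne\tau(b)$ for some pair $a,b$ differing exactly in coordinate $k$. By (b), this then holds for every such pair. Thus $\supp(\tau)\subseteq I$ if and only if $\tau(a)$ depends only on $a\re I$.

\begin{fact}\label{fact.supp}
Let $\tau$ and $\tau'$ be ordinal-valued terms.
\begin{enumerate}
\item $\tau$ is strictly increasing in each coordinate of its support.
\item If $\tau\le\lambda$, then $\tau$ is constant.
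\item If $\tau(a)=\tau'(b)$, where $a$ and $b$ differ only at $k$ and $a_k<b_k$, then $k\notin\supp(\tau)$.
\end{enumerate}
\end{fact}

\begin{proof}
A failure of (1) would give an infinite descending sequence of ordinals. Part (2) holds since ordinals at most $\lambda$ are allowed as parameters in (b). For (3), obtain $b'$ from $b$ by increasing coordinate $k$. Then (b) gives $\tau(a)=\tau'(b')=\tau(b)$.
\end{proof}

\begin{definition}
For $I\subseteq d$, let $\delta_I$ be the least ordinal-valued term greater than $\lambda$ whose support is contained in $I$.
\end{definition}

The constant $\gamma$ is a term, so $\delta_I$ exists and $\delta_I\le\gamma$. If $I\subseteq J$, then $\delta_J\le\delta_I$. The term $\max(C\cap(\delta_I+1))$ has support contained in $I$, and by (c) it is not $\lambda$. So it equals $\delta_I$. Hence $\delta_I\in C$ and $\delta_I\ge\lambda'$.

\begin{lemma}\label{lem.club}
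Suppose $\tau$ is a term with $\lambda<\tau<\delta_I$.
\begin{enumerate}
\item If $E$ is a term for a club in $\delta_I$ and $\supp(E)\subseteq I$, then $E\cap(\lambda,\tau]\ne\emptyset$.
\item $\delta_I$ is inaccessible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E$ as in (1), the term $\tau_E=\min(E\setminus(\tau+1))$ lies strictly between $\lambda$ and $\delta_I$. So $\tau_E(a)$ cannot depend only on $a\re I$. If (1) failed, then $\tau_E$ would equal $\min(E\setminus(\lambda+1))$, which does depend only on $a\re I$.

Suppose $\delta_I$ is singular. By minimality, $\cf(\delta_I)\le\lambda$. Let $E$ be the $<^*$-least club in $\delta_I$ of order type $\cf(\delta_I)$. By Fact \ref{fact.supp}(2), $\otp(E\cap(\tau+1))$ is a constant $\xi$. Then $\tau_E$ is the $\xi$-th member of $E$, and again depends only on $a\re I$. So $\delta_I$ is a regular member of $C$.
\end{proof}

\section{HL Implies Degrees of Mahloness}\label{sec.lower}

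We first show that adding coordinates to $I$ makes $\delta_I$ drop. Part (1) below is the familiar argument behind Kuratowski's free set theorem. Part (2) uses Todorcevic's walks on ordinals \cite{Todorcevic87}.

\begin{lemma}\label{lem.drop}
Let $I\subseteq d$ and $\delta=\delta_I$.
\begin{enumerate}
\item If $2^\delta=\delta^+$, then $\delta_{I\cup\{k,l\}}<\delta$ for all distinct $k,l\notin I$.
\item If $2^\delta\le\delta^{+m}$ and $\square_{\delta^{+q}}$ holds for all $q<m$, then $\delta_{I\cup\{k\}}=\delta$ for at most $m$ coordinates $k\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\notin I$, call an ordinal-valued term $\xi$ a \emph{$k$-term} if $k\in\supp(\xi)\subseteq I\cup\{k\}$. For $k\ne l$, a $k$-term never equals an $l$-term. By Lemma \ref{lem.ind}(a), the position of $x^k_{a_k}\re\delta$ in the $<^*$-least enumeration of ${}^\delta2$ of length $2^\delta$ is a $k$-term below $2^\delta$.

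(1) By symmetry, we may assume that there are a $k$-term $\xi$ and an $l$-term $\zeta$ with $\xi<\zeta<\delta^+$. Let $f$ be the $<^*$-least injection of $\zeta$ into $\delta$. The term $f(\xi)$ has $k$ in its support, so it exceeds $\lambda$. It is less than $\delta$, and its support is contained in $I\cup\{k,l\}$.

(2) Let $K_q$ be the set of $k\notin I$ for which there is a $k$-term below $\delta^{+q}$. Then $K_m=d\setminus I$. Since $k$-terms exceed $\lambda$, we have $\delta_{I\cup\{k\}}<\delta$ for $k\in K_0$. It is enough to show that $|K_{q+1}\setminus K_q|\le1$ for $q<m$. So let $\mu=\delta^{+q}$, and suppose $\xi<\zeta<\mu^+$ are a $k$-term and an $l$-term, with $k\ne l$. We show that $k\in K_q$.

Let $\langle C_\beta\rangle$ be the $<^*$-least $\square_\mu$-sequence, and put $C_{\beta+1}=\{\beta\}$. The walk from $\zeta$ to $\xi$ is the finite sequence given by $\beta_0=\zeta$ and $\beta_{p+1}=\min(C_{\beta_p}\setminus\xi)$, ending at $\xi$. For $p<\omega$, let $\tau_p$ be the term $\otp(C_{\beta_p}\cap\xi)$, or $0$ if $\beta_p$ is undefined.

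Freeze all coordinates except $k$ and $l$. This fixes $\mu$ and $\langle C_\beta\rangle$. Write $\xi_n$, $\zeta_i$ and $\tau_p(n,i)$ for the values when $a_k=n$ and $a_l=i$. The $\xi_n$ increase to a limit $\xi^*\le\zeta_0<\zeta_1$. For $i<2$, let $\beta$ be the first ordinal in the walk from $\zeta_i$ to $\xi^*$ such that $C_\beta\cap\xi^*$ is cofinal in $\xi^*$, and let $p_i$ be its index. Such a $\beta$ exists because $\xi^*$ qualifies. By coherence, $C_\beta\cap\xi^*=C_{\xi^*}$. For large $n$, the walk from $\zeta_i$ to $\xi_n$ agrees with the walk to $\xi^*$ up to $\beta$. Hence for large $n$,
\[
\tau_{p_0}(n,0)=\otp(C_{\xi^*}\cap\xi_n)=\tau_{p_1}(n,1).
\]
By Fact \ref{fact.supp}(3), $l\notin\supp(\tau_{p_0})$. The middle expression is less than $\mu$ and is not eventually constant. So $\tau_{p_0}$ is a $k$-term below $\mu$.
\end{proof}

In the next lemma, $I$ need not be a subset of $J$. This lets us use all the $\delta_I$ at once, and is the reason the bound is exponential.

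\begin{lemma}\label{lem.rank}
If $\delta_J<\delta_I$ and $\delta_J$ is $r$-Mahlo in $L$, where $r<\omega$, then $\delta_I$ is $(r+1)$-Mahlo in $L$.
\end{lemma}

\begin{proof}
Let $R$ be the set of ordinals below $\kappa$ which are $r$-Mahlo in $L$. For limit $\beta<\kappa$, let $E_\beta$ be the $<_L$-least constructible club in $\beta$ disjoint from $R$, if there is one. The map $\beta\mapsto E_\beta$ is definable in $\mathfrak A$.

If $\beta$ is regular and uncountable and $E_\beta$ exists, then $E_\beta\cap\nu=E_\nu$ for club many $\nu<\beta$. Indeed, club many $\nu$ have the form $N\cap\beta$ for some $N\prec L_\kappa$ containing $\beta$, $R\cap\beta$ and $E_\beta$. The transitive collapse of $N$ is a level of $L$ in which $E_\beta\cap\nu$ is the $<_L$-least club in $\nu$ disjoint from $R\cap\nu$. Levels of $L$ are initial segments of $<_L$, so $E_\beta\cap\nu=E_\nu$.

By Lemma \ref{lem.club}(2), $\delta_I$ is inaccessible. Suppose it is not $(r+1)$-Mahlo in $L$. Let $E$ be the term $E_{\delta_I}$. Let $D$ be the $<^*$-least club in $\delta_I$ all of whose members $\nu$ satisfy $E\cap\nu=E_\nu$. Both terms have support contained in $I$. By Lemma \ref{lem.club}(1), the term
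\[
\tau=\max(D\cap(\delta_J+1))
\]
lies strictly between $\lambda$ and $\delta_I$. So there is some $k\in\supp(\tau)\setminus I$.

For $a\in{}^d\omega$, put
\[
\nu(a)=\sup\{\delta_J(b):b\re I=a\re I\}.
\]
Since $\delta_J(b)$ depends only on $b\re J$, the ordinal $\nu(a)$ depends only on $a\re(I\cap J)$. It is a supremum of countably many ordinals below $\delta_I(a)$, so $\nu(a)<\delta_I(a)$. Given $b$ with $b\re I=a\re I$, obtain $b'$ by increasing coordinate $k$. Then $\tau(b')$ is a member of $D(a)$ above $\tau(b)$, and therefore
\[
\delta_J(b)<\tau(b')\le\delta_J(b').
\]
It follows that $\nu(a)$ exceeds $\delta_J(a)$ and is a limit point of $D(a)$. So $E(a)\cap\nu(a)=E_{\nu(a)}$.

Now consider the term $\max(E\cap(\delta_J+1))$. It exceeds $\lambda$ by Lemma \ref{lem.club}(1). Its value at $a$ is $\max(E_{\nu(a)}\cap(\delta_J(a)+1))$, which depends only on $a\re J$. By minimality it equals $\delta_J$. Thus $\delta_J\in E$, contradicting $\delta_J\in R$.
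\end{proof}

\begin{theorem}\label{thm.lower}
Let $\kappa$ be inaccessible and $d\ge2$, and suppose $\HL(d,\omega_1,\kappa)$ or $\HL(d+1,2,\kappa)$ holds. Assume $2^\delta=\delta^+$ for all singular strong limit $\delta<\kappa$.
\begin{enumerate}
\item $\kappa$ is Mahlo.
\item If $2^\delta=\delta^+$ for all inaccessible $\delta<\kappa$, then $\kappa$ is $(d-1)$-Mahlo, and $\kappa$ is $(\lceil2^d/(d+1)\rceil-1)$-Mahlo in $L$.
\item Let $1\le m<\omega$. If $2^\delta\le\delta^{+m}$ and $\square_{\delta^{+q}}$ holds for all inaccessible $\delta<\kappa$ and $q<m$, then $\kappa$ is $h(d,m)$-Mahlo in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every club in $\kappa$ contains a club $C$ of the kind fixed above. So to show that $\kappa$ is $n$-Mahlo, in $V$ or in $L$, it suffices to find a member of $C$ which is $(n-1)$-Mahlo there.

By Lemmas \ref{lem.drop}(1) and \ref{lem.club}(2), $\delta_I$ can be singular only if $|I|\ge d-1$. In particular $\delta_\emptyset$ is inaccessible, which proves (1).

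Let $\Delta=\{\delta_I:I\subseteq d\}$. By Lemma \ref{lem.club}(2), every member of $\Delta$ except perhaps the least is inaccessible. If $\Delta$ has at least $n\ge1$ inaccessible members, then its largest member is $(n-1)$-Mahlo in $L$, by Lemma \ref{lem.rank}.

To count $\Delta$, take $\delta\in\Delta$, and let $I=\supp(\delta)$ and $F(\delta)=\{J:\delta_J=\delta\}$. If $J\in F(\delta)$, then $I\subseteq J$, and every $J'$ with $I\subseteq J'\subseteq J$ belongs to $F(\delta)$. The sets $F(\delta)$ partition the power set of $d$. If $\delta$ is singular, then $|F(\delta)|\le2$.

In case (3), Lemma \ref{lem.drop}(2) gives $|F(\delta)|\le2^m$ for inaccessible $\delta$. So $\Delta$ has at least $(2^d-2)/2^m$ inaccessible members, which proves (3). In case (2), Lemma \ref{lem.drop}(1) gives $|F(\delta)|\le d+1$ for all $\delta$. So $|\Delta|\ge2^d/(d+1)$, which proves the assertion about $L$.

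It remains to show in case (2) that $\kappa$ is $(d-1)$-Mahlo. Let $I_0=\emptyset$. For $p<d$, let $I_{p+1}=I_p\cup\{k_p\}$, where $k_p\notin I_p$ makes $\delta_{I_{p+1}}$ as large as possible. For $p\le d-2$,
\[
\delta_{I_{p+2}}\le\delta_{I_p\cup\{k_{p+1}\}}\le\delta_{I_p\cup\{k_p\}}.
\]
If these three terms were equal, their support would be contained in $I_p$. They would then equal $\delta_{I_p}$, contrary to Lemma \ref{lem.drop}(1). Hence $\delta_{I_1}>\dots>\delta_{I_d}$, and all but the last are inaccessible.

Let $1\le p<d$, and let $E$ be a club in $\delta_{I_p}$ definable in $\mathfrak A$ from $\delta_{I_p}$. The term $\max(E\cap(\delta_{I_{p+1}}+1))$ exceeds $\lambda$ and has support contained in $I_{p+1}$, so $\delta_{I_{p+1}}\in E$. If $\delta_{I_p}$ is not $(r+1)$-Mahlo, we may take for $E$ the $<^*$-least club avoiding the $r$-Mahlo cardinals, and conclude that $\delta_{I_{p+1}}$ is not $r$-Mahlo. Starting from $\delta_{I_{d-1}}$, it follows that $\delta_{I_1}$ is $(d-2)$-Mahlo.
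\end{proof}

\section{Generic Branches}\label{sec.forcing}

We now turn to the converse. Assume GCH in $V$, and fix $1\le m<\omega$. Let $\mathbb P^m$ be the Easton support class iteration which forces with $\mathrm{Add}(\nu,\nu^{+m})$ at each inaccessible stage $\nu$ and is trivial elsewhere. Let $G$ be generic, and let $G_\nu$ be its restriction to the stages below $\nu$.

We use the standard analysis of this iteration (see \cite{Cummings10}). It preserves cofinalities and inaccessibility. In $V[G]$, we have $2^\nu=\nu^{+m}$ for inaccessible $\nu$ and $2^\delta=\delta^+$ for singular $\delta$, and GCH holds if $m=1$. The forcing from an inaccessible stage $\nu$ onward is ${<}\nu$-closed. If $\nu$ is Mahlo, the forcing below $\nu$ is $\nu$-c.c., so stationary subsets of $\nu$ are preserved. Hence $V$ and $V[G]$ have the same $n$-Mahlo cardinals.

From here through Theorem \ref{thm.upper} we work in $V[G]$, and $V_\nu$ is computed there. For inaccessible $\nu$ we have $V_\nu\in V[G_\nu]$. Let $g^\nu_\xi\in{}^\nu2$, for $\xi<\nu^{+m}$, be the branches added at stage $\nu$, and let
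\[
M^\nu_\xi=V[G_\nu][\langle g^\nu_\zeta:\zeta\ne\xi\rangle].
\]
Then $g^\nu_\xi$ is generic over $M^\nu_\xi$ for the tree ${}^{<\nu}2$. The three parts of the next fact follow, respectively, from the closure of the later stages, the $\nu^+$-c.c.\ of stage $\nu$, and density.

\begin{fact}\label{fact.cohen}
Let $\nu$ be inaccessible, $q<m$, and $A\subseteq Y\in V[G_\nu]$.
\begin{enumerate}
\item If $|Y|\le\nu^{+m}$, then $A\in M^\nu_\xi[g^\nu_\xi]$ for all $\xi$.
\item If $|Y|\le\nu^{+q}$, then $A\in M^\nu_\xi$ for all but at most $\nu^{+q}$ many $\xi$.
\item Each $s\in{}^{<\nu}2$ is extended by $g^\nu_\xi$ for $\nu^{+(q+1)}$ many $\xi<\nu^{+(q+1)}$.
\end{enumerate}
\end{fact}

Given a set $A$, call $y\in{}^\nu2$ \emph{good for $A$} if $y=g^\nu_\xi$ for some $\xi$ with $A\cap V_\nu\in M^\nu_\xi$. We need branches with many good initial segments.

\begin{lemma}\label{lem.guess}
Let $A$ be a set and $S$ a set of inaccessible cardinals. For a binary sequence $y$, let
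\[
R_y=\{\nu\in S:\nu\le|y|\text{ and }y\re\nu\text{ is good for }A\}.
\]
If $\beta\in S^{(n)}$, then for all but at most $\beta$ many $\xi$, the branch $g=g^\beta_\xi$ satisfies $\beta\in R_g^{(n)}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ is Fact \ref{fact.cohen}(2). Let $\beta\in S^{(n+1)}$, and put $Y=\{y\in{}^{<\beta}2:|y|\in R_y^{(n)}\}$. For all but at most $\beta$ many $\xi$, we have $Y\in M^\beta_\xi$, and $g=g^\beta_\xi$ satisfies $\beta\in R_g^{(n)}$. Fix such a $\xi$. We must show that
\[
R_g^{(n)}\cap\beta=\{\nu<\beta:g\re\nu\in Y\}
\]
is stationary. By Fact \ref{fact.cohen}(1), it suffices to show that for each ${}^{<\beta}2$-name $\dot E\in M^\beta_\xi$ for a club in $\beta$, the set $\{y\in Y:y\forces|y|\in\dot E\}$ is dense.

Let $s\in{}^{<\beta}2$ and $F=\{(u,\alpha):u\forces\alpha\in\dot E\}$. Since $S^{(n)}\cap\beta$ is stationary, there is $\nu\in S^{(n)}\cap\beta$ above $|s|$ such that for each $\alpha<\nu$, the set
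\[
D_\alpha=\{u\in{}^{<\nu}2:(u,\alpha')\in F\text{ for some }\alpha'\in(\alpha,\nu)\}
\]
is dense in ${}^{<\nu}2$. By the induction hypothesis and Fact \ref{fact.cohen}, there is $\zeta$ such that $y=g^\nu_\zeta$ extends $s$, $y\in Y$, and $F\cap V_\nu\in M^\nu_\zeta$. Being generic over $M^\nu_\zeta$, the branch $y$ has an initial segment in each $D_\alpha$. So, as a condition in ${}^{<\beta}2$, it forces $\nu\in\dot E$.
\end{proof}

\section{Continuous Approximations}\label{sec.approx}

Let $\nu\le\gamma$ be inaccessible, let $l<\omega$, and let $Z$ be a set. We regard a function $c:({}^\gamma2)^l\times Z\to2$ as a family of colorings indexed by $Z$, and identify it with its set of triples $(\vec y,z,c(\vec y,z))$. We write $c\re Z'$ for the subfamily indexed by $Z'$. The case $l=0$ is allowed, with the convention that there is one empty tuple of each length.

\begin{definition}
A \emph{$\nu$-system over $Z$ with stem $\vec t$} assigns to each $l$-tuple $\vec u\sqsupseteq\vec t$ of length less than $\nu$ a partial function $\Phi(\vec u)$ from $Z$ to $2$. Here $|\vec t\,|<\nu$, and we require:
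\begin{enumerate}
\item if $\vec u\sqsubseteq\vec v$, then $\Phi(\vec u)\subseteq\Phi(\vec v)$;
\item for all $\vec u$ and $z\in Z$, there is $\vec v\sqsupseteq\vec u$ with $z\in\Dom\Phi(\vec v)$.
\end{enumerate}
We identify $\Phi$ with its set of triples $(\vec u,z,\Phi(\vec u)(z))$.

For $\eta<\nu$, an \emph{$\eta$-requirement} is a set $p$ of fewer than $\nu$ triples $(\vec u,z,i)$ with $|\vec u|=\eta$, $z\in Z$ and $i<2$. For an extension map $e$ from $\eta$, let $ep=\{(e\vec u,z,i):(\vec u,z,i)\in p\}$.

The system $\Phi$ is a \emph{$\nu$-approximation} of $c$ if for every $\eta<\nu$ and every $\eta$-requirement $p\subseteq\Phi$, there is an extension map $e$ from $\eta$ to $\gamma$ with $ep\subseteq c$.
\end{definition}

By (1), if $p\subseteq\Phi$ and $e$ maps to a level below $\nu$, then $ep\subseteq\Phi$. Using (2) for one pair $(\vec u,z)$ at a time and composing, we get the following.

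\begin{fact}\label{fact.decide}
Let $\Phi$ be a $\nu$-system over $Z$ with stem $\vec t$, let $|\vec t\,|\le\eta<\nu$, and let $Z_0\subseteq Z$ have size less than $\nu$. There is an extension map $f$ from $\eta$ to a level below $\nu$ such that $Z_0\subseteq\Dom\Phi(f\vec u)$ for all $\vec u\in[\vec t\,]_\eta$.
\end{fact}

To pass from $l$ to $l+1$ coordinates, we first treat the new coordinate as an index. Let $c:({}^\gamma2)^{1+l}\times Z\to2$ and $X\subseteq{}^{\le\gamma}2$. For $x\in X$, let $\hat x$ be $x$ padded with zeros to length $\gamma$. Define
\[
c^X:({}^\gamma2)^l\times(X\times Z)\to2,\qquad c^X(\vec y,(x,z))=c(\hat x,\vec y,z).
\]
For the next two lemmas, $\Psi$ is a $\nu$-approximation of $c^X$. Each $x\in X$ gives a $\nu$-system $\Psi_x$ over $Z$, namely $\Psi_x(\vec u)(z)=\Psi(\vec u)(x,z)$.

Let $A(\Psi)$ be the set of pairs $(w,p)$ such that $w\in{}^{<\nu}2$, $p$ is a $|w|$-requirement over $Z$, and $ep\subseteq\Psi_x$ for some $x\in X$ extending $w$ and some extension map $e$ from $|w|$ to a level below $\nu$. Membership in $A(\Psi)$ is preserved when $p$ is shrunk.

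The next lemma chooses the nodes in the new coordinate one at a time. Arguments of this kind appear in Zhang's dimension boost \cite{Zhang19} and in the proof of the principle $\mathsf{DDF}_2$ in \cite{LHZ22}.

\begin{lemma}\label{lem.amalg}
Let $\eta<\nu$ and $U\subseteq{}^\eta2$, and let $p_w$ be an $\eta$-requirement over $Z$ for each $w\in U$. Suppose that for every $w\in U$ and every extension map $e$ from $\eta$ to some $\eta'<\nu$, there is $w'\sqsupseteq w$ of length $\eta'$ with $(w',ep_w)\in A(\Psi)$. Let
\[
p=\{((w,\vec u),z,i):w\in U\text{ and }(\vec u,z,i)\in p_w\}.
\]
Then there is an extension map $f$ from $\eta$ to $\gamma$, with $1+l$ coordinates, such that $fp\subseteq c$.
\end{lemma}

\begin{proof}
Go through $U$ in some well-order, starting with the identity map $e$. At $w$, the hypothesis gives $x_w\in X$ extending $w$ and a map $e'$ to a level below $\nu$ with $e'ep_w\subseteq\Psi_{x_w}$. Replace $e$ by $e'e$, and take unions at limit stages. As $|U|<\nu$, we end with a map $e^*$ to a level below $\nu$ such that $e^*p_w\subseteq\Psi_{x_w}$ for all $w\in U$. Thus
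\[
\{(e^*\vec u,(x_w,z),i):w\in U\text{ and }(\vec u,z,i)\in p_w\}
\]
is a requirement contained in $\Psi$. Some extension map $e^{**}$ to $\gamma$ sends it into $c^X$. Let $f$ send $w\in U$ to $\hat x_w$ in the first coordinate and act as $e^{**}e^*$ in the others.
\end{proof}

The following lemma does the main work. It turns a system for a single generic branch into an approximation in one more coordinate, by passing to a name.

\begin{lemma}\label{lem.lift}
Assume $Z\in V[G_\nu]$, $|Z|\le\nu^{+m}$, and $A(\Psi)\in M^\nu_\xi$. Let $g=g^\nu_\xi$. Suppose $\Theta$ is a $\nu$-system over $Z$ with stem $\vec t$ such that
\begin{equation}\label{eq.lift}
(g\re\eta,p)\in A(\Psi)\quad\text{for all $\eta$-requirements $p\subseteq\Theta$, }|\vec t\,|\le\eta<\nu.
\end{equation}
Then for each proper initial segment $s$ of $g$, there is a $\nu$-approximation of $c$ whose stem extends $(s,\vec t\,)$ coordinatewise.
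\end{lemma}

\begin{proof}
By Fact \ref{fact.cohen}(1), $\Theta$ has a ${}^{<\nu}2$-name $\dot\Theta$ in $M^\nu_\xi$. Choose $s'$ with $s\sqsubseteq s'\sqsubseteq g$ and $|\vec t\,|\le|s'|<\nu$ which forces over $M^\nu_\xi$ that $\dot\Theta$ is a $\nu$-system with stem $\vec t$ satisfying (\ref{eq.lift}). Here $A(\Psi)$ is a fixed parameter from $M^\nu_\xi$. Extend $\vec t$ to $\vec t\,'$ of length $|s'|$. For tuples $(w,\vec u)$ extending $(s',\vec t\,')$, set
\[
\Phi(w,\vec u)(z)=i\quad\Longleftrightarrow\quad w\forces\dot\Theta(\vec u)(z)=i.
\]
This assignment is monotone. Given $(w,\vec u)$ and $z$, there are $w'\sqsupseteq w$, $\vec v\sqsupseteq\vec u$ and $i$ with $w'\forces\dot\Theta(\vec v)(z)=i$, and we may extend $w'$ and $\vec v$ to a common length. So $\Phi$ is a $\nu$-system.

Let $p\subseteq\Phi$ be an $\eta$-requirement. Let $U$ be the set of first coordinates $w$ occurring in $p$, and put $p_w=\{(\vec u,z,i):((w,\vec u),z,i)\in p\}$. Take $w\in U$, an extension map $e$ from $\eta$ to $\eta'<\nu$, and any $w'\sqsupseteq w$ of length $\eta'$. Then $w'$ forces that $ep_w\subseteq\dot\Theta$, and that the generic branch restricted to $\eta'$ is $w'$. Since $w'$ also forces (\ref{eq.lift}), we have $(w',ep_w)\in A(\Psi)$. Now apply Lemma \ref{lem.amalg}.
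\end{proof}

Define $n(l)=0$ for $l\le m$, and $n(l+1)=2n(l)+1$ for $l\ge m$. Thus $n(l)=2^{l-m}-1$ for $l\ge m$.

\begin{theorem}[Approximation Theorem]\label{thm.approx}
Let $S$ be a set of inaccessible cardinals, let $\gamma\in S^{(n(l))}$, and let $c:({}^\gamma2)^l\times V_\gamma\to2$. For every $l$-tuple $\vec t$ of length less than $\min S$, there is $\nu\in S$ with $\nu\le\gamma$ such that $c\re V_\nu$ has a $\nu$-approximation whose stem extends $\vec t$.
\end{theorem}

\begin{proof}
For $l\le m$ we take $\nu=\gamma$, and prove more by induction on $l$: whenever $Z\in V[G_\nu]$ and $|Z|\le\nu^{+(m-l)}$, every $c:({}^\nu2)^l\times Z\to2$ has a $\nu$-approximation whose stem extends any given tuple of length less than $\nu$.

For $l=0$, the constant system with value $c$ works. Suppose the claim holds for $l<m$. Let $q=m-l-1$, let $|Z|\le\nu^{+q}$, and let $c$ and $(s,\vec t\,)$ have $1+l$ coordinates. Put $X=\{g^\nu_\xi:\xi<\nu^{+(q+1)}\}$. Identifying $X\times Z$ with $\nu^{+(q+1)}\times Z$, we get a $\nu$-approximation $\Psi$ of $c^X$ with stem extending $\vec t$. Since $(\nu^{+q})^{<\nu}=\nu^{+q}$, the set $A(\Psi)$ is contained in a member of $V[G_\nu]$ of size at most $\nu^{+q}$. By Fact \ref{fact.cohen}, there is $\xi<\nu^{+(q+1)}$ such that $A(\Psi)\in M^\nu_\xi$ and $g=g^\nu_\xi$ extends $s$. The system $\Theta=\Psi_g$ satisfies (\ref{eq.lift}), as witnessed by $x=g$ and the identity map. Lemma \ref{lem.lift} gives the claim for $l+1$.

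Now suppose the theorem holds for some $l\ge m$, and let $n=n(l)$. Let $\gamma\in S^{(2n+1)}$, and let $c$ and $(s,\vec t\,)$ have $1+l$ coordinates.

Put $X={}^{<\gamma}2$, and regard $c^X$ as indexed by $V_\gamma$, with value $0$ at unused indices. Since $\gamma\in(S^{(n+1)})^{(n)}$, the induction hypothesis applies to the set $S^{(n+1)}$. It yields $\rho\in S^{(n+1)}$ and a $\rho$-approximation $\Psi$ of $c^X\re({}^{<\rho}2\times V_\rho)$, with some stem $\vec t\,'\sqsupseteq\vec t$. Both $\Psi$ and $A=A(\Psi)$ are subsets of $V_\rho$. Let $D$ be the club of $\nu\in(|\vec t\,'|,\rho)$ such that
\[
(V_\nu,\in,\Psi\cap V_\nu)\prec(V_\rho,\in,\Psi).
\]
For inaccessible $\nu\in D$, the set $\Psi\cap V_\nu$ is a $\nu$-approximation of $c^X\re({}^{<\nu}2\times V_\nu)$, and
\begin{equation}\label{eq.reflect}
A(\Psi\cap V_\nu)=A\cap V_\nu.
\end{equation}

By Fact \ref{fact.der}, there is $\beta\in(S\cap D)^{(n)}$. By Lemma \ref{lem.guess} and Fact \ref{fact.cohen}(3), there is $x\in{}^\beta2$ extending $s$ such that $\beta\in R^{(n)}$, where
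\[
R=\{\nu\in S\cap D:\nu\le\beta\text{ and }x\re\nu\text{ is good for }A\}.
\]
Since $\beta<\rho$, Fact \ref{fact.decide} gives an extension map $f$ from $\beta$ to a level below $\rho$ with $V_\beta\subseteq\Dom\Psi_x(f\vec y)$ for all $\vec y\in[\vec t\,']_\beta$. Define $c':({}^\beta2)^l\times V_\beta\to2$ by
\[
c'(\vec y,z)=\Psi_x(f\vec y)(z)
\]
for these $\vec y$, and by $0$ elsewhere.

Apply the induction hypothesis a second time, now to $R$, $\beta$ and $c'$. We get $\nu\in R$ and a $\nu$-approximation $\Theta$ of $c'\re V_\nu$ with stem extending $\vec t\,'$. If $p\subseteq\Theta$ is an $\eta$-requirement, then $ep\subseteq c'$ for some $e$, and so $fep\subseteq\Psi_x$. Hence $(x\re\eta,p)\in A\cap V_\nu$. In view of (\ref{eq.reflect}) and the goodness of $x\re\nu$, Lemma \ref{lem.lift} applies to $\Psi\cap V_\nu$, $g=x\re\nu$ and $\Theta$. It gives the required $\nu$-approximation of $c\re V_\nu$.
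\end{proof}

\section{HL at $n$-Mahlo Cardinals}\label{sec.main}

\begin{theorem}\label{thm.upper}
Assume GCH, and let $G$ be $\mathbb P^m$-generic. In $V[G]$, if $\kappa$ is $h(d,m)$-Mahlo, then $\HL(d,\sigma,\kappa)$ holds for all $0<\sigma<\kappa$.
\end{theorem}

\begin{proof}
We prove $\DHL(d,\sigma,\kappa)$ by induction on $d$. Suppose $c$ is a counterexample. Let $C$ be the club of limit $\nu\in(\sigma,\kappa)$ such that $\eta_c(\vec t,j)<\nu$ whenever $|\vec t\,|<\nu$ and $j<\sigma$.

\emph{Case 1: $d=1$.} This needs no forcing (compare \cite{DS22}). Take $\nu\in C$ of cofinality greater than $\sigma$. For each $t\in{}^{<\nu}2$ and $j<\sigma$, some extension of $t$ of length $\eta_c(t,j)$ has no extension of color $j$ on level $\nu$. Treating the colors in turn and taking unions, we reach a node of ${}^{<\nu}2$ with no extension of any color on level $\nu$, which is absurd.

For the other cases, let $S$ be the set of inaccessible members of $C$. By Fact \ref{fact.der}, there is $\gamma\in S^{(h(d,m)-1)}$. Define $b:({}^\gamma2)^d\times V_\gamma\to2$ by letting $b(\vec y,z)=1$ if and only if $c(\vec y)=z$.

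\emph{Case 2: $d\ge2$ and $m\ge2$.} Here $h(d,m)-1=n(d)$. By Theorem \ref{thm.approx}, there are $\nu\in S$ and a $\nu$-approximation $\Phi$ of $b\re V_\nu$. Choose $\vec t$ with $\sigma\subseteq\Dom\Phi(\vec t\,)$. The function $\Phi(\vec t\,)\re\sigma$ agrees with $b(\vec y,\cdot)$ for some $\vec y$, so there is exactly one $j<\sigma$ with $\Phi(\vec t\,)(j)=1$. Let $\eta=\eta_c(\vec t,j)<\nu$. The requirement
\[
p(\vec t,j,\eta)=\{(\vec u,j,1):\vec u\in[\vec t\,]_\eta\}
\]
is contained in $\Phi$, so an extension map sends it into $b$. This contradicts the definition of $\eta_c(\vec t,j)$.

\emph{Case 3: $d\ge2$ and $m=1$.} Write $d=1+l$, and let $n=2^{l-1}-1$. Then $n=n(l)=h(l,1)$ and $h(d,1)-1=2n$, so $\gamma\in(S^{(n)})^{(n)}$. Let $X={}^{<\gamma}2$, and apply Theorem \ref{thm.approx} to the set $S^{(n)}$ and to $b^X$. We get $\nu\in S^{(n)}$ and a $\nu$-approximation $\Psi$ of $b^X\re({}^{<\nu}2\times\sigma)$, with some stem $\vec t_0$. Since $\nu$ is $h(l,1)$-Mahlo, $\DHL(l,\sigma,\nu)$ holds by induction. We use the notation $p(\vec t,j,\eta)$ from Case 2, now for $l$-tuples.

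We claim that there are $s\in{}^{<\nu}2$, $\vec t\sqsupseteq\vec t_0$ of length less than $\nu$, and $j<\sigma$ such that
\begin{equation}\label{eq.claim}
(w,p(\vec t,j,|w|))\in A(\Psi)\quad\text{whenever $s\sqsubseteq w$ and $|\vec t\,|\le|w|<\nu$.}
\end{equation}
Suppose not. Then for each of the $\nu$ many pairs $(\vec t,j)$, the set $B(\vec t,j)$ of $w$ with $|w|\ge|\vec t\,|$ and $(w,p(\vec t,j,|w|))\notin A(\Psi)$ is dense in ${}^{<\nu}2$. Build $x\in{}^\nu2$ with an initial segment in each $B(\vec t,j)$.

For $|\vec t_0|\le\beta<\nu$, use Fact \ref{fact.decide} to choose $f_\beta$ with $\sigma\subseteq\Dom\Psi_{x\re\beta}(f_\beta\vec u)$ for all $\vec u\in[\vec t_0]_\beta$. As in Case 2, there is exactly one $j<\sigma$ with $\Psi_{x\re\beta}(f_\beta\vec u)(j)=1$. Call it $c'(\vec u)$, and let $c'$ be $0$ on tuples not extending $\vec t_0$. By $\DHL(l,\sigma,\nu)$, some $\vec t\sqsupseteq\vec t_0$ and $j$ satisfy $(*)$ for $c'$. Take $\eta$ with $x\re\eta\in B(\vec t,j)$, and let $e$, from $\eta$ to $\beta$, be given by $(*)$. Then $f_\beta e\,p(\vec t,j,\eta)\subseteq\Psi_{x\re\beta}$. This contradicts $x\re\eta\in B(\vec t,j)$ and proves the claim.

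Lengthening $s$ or $\vec t$ preserves (\ref{eq.claim}), so assume $|s|=|\vec t\,|$. Let $\eta=\eta_c((s,\vec t\,),j)<\nu$. Let $U$ be the set of extensions of $s$ of length $\eta$, and let $p_w=p(\vec t,j,\eta)$ for $w\in U$. If $e$ maps from $\eta$ to $\eta'<\nu$, then $ep_w\subseteq p(\vec t,j,\eta')$. So (\ref{eq.claim}) gives the hypothesis of Lemma \ref{lem.amalg}. The lemma yields an extension map from $\eta$ to $\gamma$ which sends all of $[(s,\vec t\,)]_\eta$ to tuples of color $j$. This contradicts the choice of $\eta$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm.main}
Let $1\le m<\omega$, and let $G$ be $\mathbb P^m$-generic over $L$. In $L[G]$, the following are equivalent for every inaccessible $\kappa$ and $1\le d<\omega$:
\begin{enumerate}
\item $\HL(d,\sigma,\kappa)$ holds for all $0<\sigma<\kappa$;
\item $\HL(d,\omega_1,\kappa)$ holds;
\item $\kappa$ is $\lceil(2^d-2)/2^m\rceil$-Mahlo.
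\end{enumerate}
For $m=1$, the model satisfies GCH and the degree in (3) is $2^{d-1}-1$.
\end{theorem}

\begin{proof}
Theorem \ref{thm.upper} shows that (3) implies (1), and (1) clearly implies (2). Assume (2). If $d=1$, then (3) is trivial, so let $d\ge2$. Since $L[G]$ has the same cardinals as $L$, it satisfies $\square_\mu$ for all infinite $\mu$. Its cardinal arithmetic is as required in Theorem \ref{thm.lower}(3). So $\kappa$ is $h(d,m)$-Mahlo in $L$, and hence in $L[G]$.
\end{proof}

The lower bound does not depend on the choice of forcing. By Theorem \ref{thm.lower}(3), statement (1) implies that $\kappa$ is $h(d,m)$-Mahlo in $L$ in every cardinal-preserving extension of $L$ with the same continuum function as $L[G]$.

\begin{corollary}\label{cor.equi}
Over ZFC, the following hold.
\begin{enumerate}
\item The existence of an $\omega$-Mahlo cardinal is equiconsistent with GCH plus the existence of an inaccessible $\kappa$ satisfying $\HL(d,\sigma,\kappa)$ for all $d<\omega$ and $\sigma<\kappa$. The same is true with $\sigma=2$.
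\item For each $d\ge1$, the existence of a $(2^{d-1}-1)$-Mahlo cardinal is equiconsistent with GCH, plus $\square_\delta$ for all inaccessible $\delta$, plus the existence of an inaccessible $\kappa$ satisfying $\HL(d,\sigma,\kappa)$ for all $\sigma<\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
An $n$-Mahlo cardinal remains $n$-Mahlo in $L$, so the required models come from Theorem \ref{thm.main} with $m=1$. The converses are parts (2) and (3) of Theorem \ref{thm.lower}.
\end{proof}

\begin{corollary}\label{cor.hier}
Let $d\ge1$. Relative to a Mahlo cardinal, it is consistent that some inaccessible $\kappa$ satisfies $\HL(d,\sigma,\kappa)$ for all $\sigma<\kappa$, while $\HL(d+1,\omega_1,\kappa)$ and $\HL(d+2,2,\kappa)$ both fail. Relative to a $(2^{d-1}-1)$-Mahlo cardinal, this is consistent with GCH.
\end{corollary}

\begin{proof}
Take $m=d$ for the first statement, noting that $h(d,d)\le1$, and $m=1$ for the second. In both cases $h(d,m)<h(d+1,m)$. In $L[G]$, let $\kappa$ be the least $h(d,m)$-Mahlo cardinal. Apply Theorem \ref{thm.upper} in dimension $d$ and Theorem \ref{thm.lower}(3) in dimension $d+1$.
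\end{proof}

\section{Open Problems}\label{sec.open}

Square sequences were used only in Lemma \ref{lem.drop}(2). Without them, our results place the consistency strength of GCH with the theorem for $d$ trees and fewer than $\kappa$ colors between the Mahlo degrees $\lceil2^d/(d+1)\rceil-1$ and $2^{d-1}-1$. These agree for $d=2$.

\begin{question}
For fixed $d\ge3$, can failures of square lower this strength below a $(2^{d-1}-1)$-Mahlo cardinal?
\end{question}

In the model of Theorem \ref{thm.main}, the degree needed for $\HL(d,2,\kappa)$ lies between $h(d-1,m)$ and $h(d,m)$.

\begin{question}
Does $\HL(d,2,\kappa)$ imply $\HL(d,\omega_1,\kappa)$ for inaccessible $\kappa$?
\end{question}

Finally, Theorem \ref{thm.lower}(1) shows that under the Singular Cardinal Hypothesis, $\HL(2,\omega_1,\kappa)$ fails at every inaccessible cardinal which is not Mahlo. We do not know whether this assumption is needed.

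\begin{question}
Is it provable in ZFC that the Halpern-\Lauchli\ Theorem fails at the least inaccessible cardinal?
\end{question}

\end{document}
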